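\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\title{A Short Proof of the Tight Lower Bound on Equivalence Testing\\ in the Conditional Sampling Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\YES}{\ensuremath{\mathsf{YES}}}
\newcommand{\NO}{\ensuremath{\mathsf{NO}}}
\newcommand{\COND}{\ensuremath{\mathsf{COND}}}
\newcommand{\WCOND}{\ensuremath{\mathsf{WCOND}}}
\newcommand{\SAMP}{\ensuremath{\mathsf{SAMP}}}
\newcommand{\dtv}{\ensuremath{\mathsf{d_{TV}}}}
\newcommand{\Alg}{\ensuremath{\mathcal{A}}}
\DeclareMathOperator{\poly}{poly}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

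\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding, from adaptive conditional samples, whether two unknown distributions on $[n]$ are identical or at total variation distance at least $\epsilon$. Chakraborty, Chakraborty, and Kumar (SODA 2024) showed that it requires $\tilde{\Omega}(\log\log n)$ queries. Their proof goes through core-adaptive testers and an auxiliary query model.

We give a short, elementary proof that needs neither. We assign independent random weights to the domain elements and study one element at a time. Once all other weights are fixed, a $q$-query tester becomes a mixture of \emph{binary} decision trees of depth $q$, and a telescoping sum completes the argument. The resulting bound is also stronger: $(1-o(1))\log_2\log_2 n$ queries are necessary for every fixed $\epsilon<1$. This matches the known upper bound up to a constant factor.
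\end{abstract}

\section{Introduction}

Many questions about data are questions about a probability distribution whose domain is too large to list. Distribution testing asks how few observations are needed to answer them. When the tester only receives independent samples (the $\SAMP$ model), even basic tasks cost a polynomial in the domain size $n$. This motivated the conditional sampling model ($\COND$)~\cite{CFGM16,CRS15}, where the tester names a subset of the domain and receives a sample conditioned on that subset.

Our subject is equivalence testing in this model: two distributions $D_1$ and $D_2$ are unknown, and the tester must tell whether they are the same or far apart. For constant distance, Falahatgar et al.~\cite{FJOPS15} solved the problem with $\tilde{O}(\log\log n)$ queries, while Acharya, Canonne, and Kamath (ACK)~\cite{ACK18} proved a lower bound of $\Omega(\sqrt{\log\log n})$. Chakraborty, Chakraborty, and Kumar (CCK)~\cite{CCK24} removed the quadratic gap by raising the lower bound to $\tilde{\Omega}(\log\log n)$.

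Both lower bound proofs are long. They follow the entire run of the tester, and so must control how adaptively chosen, overlapping sets meet every part of a hidden instance. The contribution of this paper is a proof of the CCK theorem in which the size or mass of a query set never has to be estimated.

\subsection{Our Lower Bound Result on Equivalence Testing}

We prove the following statement (see Section~\ref{sec:notations} for the definitions). Logarithms are in base $2$ unless a base is shown.

\begin{theorem}\label{thm:main}
Fix $\epsilon\in(0,1)$. If a randomized adaptive algorithm tests equivalence over $[n]$ with distance parameter $\epsilon$ using $q$ $\COND$ queries, then
\[
q\ \ge\ \log\log n-3\log\log\log n-O_\epsilon(1).
\]
\end{theorem}

The main theorem of CCK is the case $\epsilon=1/4$, with a bound of $\Omega(\log\log n/\log\log\log n)$, and hence follows from Theorem~\ref{thm:main}. Our proof is self-contained; its only outside tools are Chebyshev's inequality and the product rule for derivatives.

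\subsection{Related Work}

In the $\SAMP$ model, equivalence testing takes $\Theta(n^{2/3})$ samples for a small constant $\epsilon$~\cite{CDVV14}. In the $\COND$ model, the first upper bound was polylogarithmic~\cite{CRS15}. The best one, which improves on~\cite{FJOPS15}, is due to Adar, Fischer, and Levi (AFL)~\cite[Theorem~1.3]{AFL25}: $O((\log\log n/\epsilon+1/\epsilon^5)\cdot\poly(\log\epsilon^{-1}))$ queries suffice. With Theorem~\ref{thm:main}, the query complexity is therefore $\Theta(\log\log n)$ for every fixed $\epsilon\in(0,1)$. For non-adaptive testers, Kamath~\cite{Kam26} recently showed that the complexity is $\tilde{\Theta}(\log n/\epsilon^2)$. Both~\cite{AFL25} and~\cite{Kam26} list the CCK bound as the best adaptive lower bound, and we know of no other proof of it.

Lower bounds of $\Omega(\log\log n)$ are known for two estimation tasks: support size, by Chakraborty, Kumar, and Meel~\cite{CKM23}, and the mass of an element, by AFL. In both, the algorithm is forced to identify one of about $\log n$ scales. The same binary search intuition lies behind our proof, but those results do not imply a bound for equivalence testing. CCK also proved an $\tilde{\Omega}(\log\log n)$ bound for testing a label-invariant property. We do not revisit it, since AFL have found such a property that requires $\Omega(\log n)$ queries.

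\paragraph{Organisation of the paper.} Section~\ref{sec:notations} fixes the model. Section~\ref{sec:overview} compares our argument with the earlier one and names the ideas we borrow. The whole proof is in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} closes with a question.

\section{Notations and Preliminaries}\label{sec:notations}

For a function $w$ on $[n]$ and $A\subseteq[n]$, write $w(A)=\sum_{x\in A}w(x)$. We use the total variation distance in the form
\[
\dtv(D_1,D_2)=\frac12\sum_{x}|D_1(x)-D_2(x)|=1-\sum_x\min\{D_1(x),D_2(x)\}.
\]

\begin{definition}[$\COND$ Query Model]
A query to a pair $(D_1,D_2)$ of distributions on $[n]$ consists of an index $k\in\{1,2\}$ and a nonempty set $A\subseteq[n]$. Using fresh randomness, the oracle returns $x\in A$ with probability $D_k(x)/D_k(A)$. A query may depend on all earlier answers.
\end{definition}

All our distributions have full support, so the convention for $D_k(A)=0$ plays no role.

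\begin{definition}[Equivalence Testing]
An algorithm \emph{tests equivalence} with distance parameter $\epsilon$ if it accepts with probability at least $2/3$ when $D_1=D_2$ (a $\YES$ instance), and with probability at most $1/3$ when $\dtv(D_1,D_2)\ge\epsilon$ (a $\NO$ instance).
\end{definition}

The answer to a singleton query is known in advance, so we assume that $|A|\ge2$ in every query. By stopping or padding the run, we also assume that a $q$-query tester makes exactly $q\ge 1$ queries on every input, including inputs that are neither $\YES$ nor $\NO$ instances. An element is \emph{seen} if it is the answer to at least one query.

\section{Technical Overview}\label{sec:overview}

\subsection{Previous Approach}

The instances of ACK have a support of hidden random size, divided into buckets of equal mass and geometrically increasing cardinality. The tester is first made \emph{core-adaptive}~\cite{CFGM16}, which turns it into a decision tree with $2^{O(q^2)}$ nodes. A node is good if, among other conditions, every cell in the Venn diagram of its query sets meets every bucket predictably. A union bound shows that all nodes are good when $q=o(\sqrt{\log\log n})$.

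CCK introduce a weaker oracle, $\WCOND$, part of whose randomness does not depend on the input. Fixing that part leaves only $q^{O(q)}$ nodes. They then show that $\WCOND$ approximates $\COND$ at good nodes, that distinct samples fall in distinct buckets, and that the heaviest part of each query set supplies its answer. An induction along the run finally compares the $\YES$ and $\NO$ cases.

\subsection{High-level framework}

We give each element an independent pair of weights $(u,v)$, one for each distribution. Most elements get $(1,1)$. The rest are spread over $\tau=\Theta(\log n)$ scales of equal expected total weight. For these elements, $u=v$ in the $\YES$ case, while $u$ and $v$ differ by a constant factor in the $\NO$ case. The analysis has two steps.

\paragraph{Reducing to one element.} We move continuously from the $\YES$ law to the $\NO$ law. The derivative of the acceptance probability is a sum, over elements $x$, of the effect of switching $x$ alone. At most $q$ elements are seen in a run. So it is enough to bound the effect of $x$ by a small multiple of the probability that $x$ is seen.

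\paragraph{Analyzing one element.} The weights of $x$ influence an answer through a single bit, namely whether the answer is $x$. Fixing all other randomness leaves a tree with at most $2^q$ leaves. The probability of a leaf is a product of $q$ monotone functions of the weights of $x$, so its changes over all $\tau$ scales add up to at most $q$. This gains a factor of about $\tau$, and the tester's advantage comes out as $O_\epsilon(q^32^q/\log n)$.

\paragraph{Ideas from earlier work.} Geometric scales of equal mass, perturbed by constant factors, come from ACK. Shrinking the tree by fixing the input-independent randomness of an oracle is an idea of CCK. With only one element varying, it applies exactly to $\COND$ itself. Independent unnormalized weights are a standard device in $\SAMP$ lower bounds (e.g.,~\cite{DK16}). The derivative formula is a form of the Margulis--Russo formula~\cite{Mar74,Rus81}. Charging the influence of a coordinate to the probability that an algorithm encounters it is familiar from work on Boolean decision trees (e.g.,~\cite{OS07}).

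\section{$\Omega(\log\log n)$ lower bound for Equivalence testing}\label{sec:main}

We describe the instances in Section~\ref{sec:instances}. In Section~\ref{sec:proofmain} we state the one lemma we need and deduce Theorem~\ref{thm:main}. The lemma is proved in Section~\ref{sec:prooflemma}.

\subsection{Distributions over the YES and NO instances}\label{sec:instances}

Fix an integer $\rho\ge3$ with $3/(\rho+2)<1-\epsilon$; for $\epsilon=1/4$ one can take $\rho=3$. Let $\tau=\lfloor\frac14\log_\rho n\rfloor$, and let $n$ be large enough that $\tau\ge2$.

We define two laws $\mu_0$ and $\mu_1$ on pairs of weights. For every $j\in[\tau]$,
\begin{itemize}
\item $\mu_0$ puts mass $\dfrac{1}{\tau\rho^j}$ on each of $(\rho^j,\rho^j)$ and $(\rho^{j+1},\rho^{j+1})$;
\item $\mu_1$ puts mass $\dfrac{1}{\tau\rho^j}$ on each of $(\rho^j,\rho^{j+1})$ and $(\rho^{j+1},\rho^j)$.
\end{itemize}
Masses put on the same pair are added. In both laws the total so far is $\frac2\tau\sum_{j=1}^{\tau}\rho^{-j}\le1/\tau$. The remaining mass, $\pi\ge1-1/\tau\ge1/2$, goes to $(1,1)$.

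For $\lambda\in[0,1]$ let $\mu_\lambda=(1-\lambda)\mu_0+\lambda\mu_1$. To draw an instance from $\mathcal{I}_\lambda$, choose $w(x)=(w_1(x),w_2(x))$ from $\mu_\lambda$ independently for each $x\in[n]$, and set $D_k(x)=w_k(x)/w_k([n])$. The normalization cancels in the oracle: the query $(k,A)$ returns $x\in A$ with probability $w_k(x)/w_k(A)$.

\begin{observation}\label{obs:far}
A draw from $\mathcal{I}_0$ is always a $\YES$ instance. A draw from $\mathcal{I}_1$ is a $\NO$ instance with probability $1-o(1)$.
\end{observation}

\begin{proof}
Under $\mathcal{I}_0$ we have $w_1=w_2$. For $(u,v)\sim\mu_1$,
\[
\E[u]=\E[v]=\pi+1+\rho=\rho+2-o(1),\qquad \E[\min\{u,v\}]=\pi+2\le3.
\]
These three variables lie in $[1,\rho n^{1/4}]$, so an average of $n$ independent copies of any of them has variance at most $\rho^2/\sqrt n$. By Chebyshev's inequality, with probability $1-o(1)$ all three averages are within $n^{-1/8}$ of their means. In that case, for large $n$,
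\[
1-\dtv(D_1,D_2)\le\frac{\sum_x\min\{w_1(x),w_2(x)\}}{\min\{w_1([n]),w_2([n])\}}\le\frac{3}{\rho+2}+o(1)<1-\epsilon.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Let $\Alg$ be a randomized adaptive $q$-query tester.

\begin{lemma}\label{lem:one}
Fix $x\in[n]$ and any positive weights for the other elements. Let $f(u,v)$ be the probability that $\Alg$ accepts when $w(x)=(u,v)$. Let $p$ be the probability that $x$ is seen when $w(x)=(1,1)$. Then
\[
\bigl|\E_{\mu_1}[f]-\E_{\mu_0}[f]\bigr|\ \le\ \eta\,p,\qquad\text{where }\ \eta=\frac{\rho\,q^2\,2^q}{\tau}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a(w)$ be the probability that $\Alg$ accepts the instance with weights $w$. Its acceptance probability on $\mathcal{I}_\lambda$ is the polynomial $\Phi(\lambda)=\sum_w a(w)\prod_{x}\mu_\lambda(w(x))$. By the product rule,
\[
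\Phi'(\lambda)=\sum_{x\in[n]}\ \sum_w a(w)\,\bigl(\mu_1(w(x))-\mu_0(w(x))\bigr)\prod_{y\ne x}\mu_\lambda(w(y)).
\]
The term of $x$ is the difference $\E_{\mu_1}[f]-\E_{\mu_0}[f]$ of Lemma~\ref{lem:one}, averaged over independent weights $w(y)\sim\mu_\lambda$ for $y\neq x$. The same average of $p$ is $\Pr_\lambda[x\text{ is seen}\mid w(x)=(1,1)]$, where $\Pr_\lambda$ refers to a run of $\Alg$ on $\mathcal{I}_\lambda$. The event $w(x)=(1,1)$ has probability $\pi\ge1/2$, and at most $q$ elements are seen in any run. Hence, for all $\lambda\in[0,1]$,
\[
|\Phi'(\lambda)|\ \le\ \eta\sum_x\Pr\nolimits_\lambda[x\text{ is seen}\mid w(x)=(1,1)]\ \le\ 2\eta\sum_x\Pr\nolimits_\lambda[x\text{ is seen}]\ \le\ 2\eta q.
\]
If $\Alg$ tests equivalence, Observation~\ref{obs:far} gives $\Phi(0)\ge2/3$ and $\Phi(1)\le1/3+o(1)$. Therefore
\[
\frac13-o(1)\ \le\ \Phi(0)-\Phi(1)\ \le\ 2\eta q=\frac{2\rho\,q^3\,2^q}{\tau}.
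\]
Since $\tau=\Theta_\epsilon(\log n)$, taking logarithms gives $q+3\log q\ge\log\log n-O_\epsilon(1)$. Either $q>\log\log n$ or $\log q\le\log\log\log n$, and in both cases the theorem follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:one}}\label{sec:prooflemma}

\paragraph{A binary decision tree.} We implement the oracle as follows. Before the run, for every step $t\in[q]$ and every possible query $(k,A)$, independently draw an element $y_{t,k,A}$ of $A\setminus\{x\}$ with probabilities proportional to $w_k$. If the $t$-th query is $(k,A)$, toss a fresh coin whose probability of heads is $h(w_k(x))$, where
\[
h(z)=\begin{cases}\dfrac{z}{z+w_k(A\setminus\{x\})}&\text{if }x\in A,\\[2ex] 0&\text{if }x\notin A.\end{cases}
\]
Return $x$ on heads and $y_{t,k,A}$ on tails. Each $y\in A$ is returned with probability $w_k(y)/w_k(A)$, so this is exactly the $\COND$ oracle. Note that
\begin{equation}\label{eq:h}
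h\text{ is monotone with values in }[0,1],\qquad\text{and}\qquad h(z)\le z\,h(1)\ \text{ for }z\ge1.
\end{equation}

The joint law of the elements $y_{t,k,A}$ and the internal randomness of $\Alg$ does not depend on $(u,v)$. Both $f$ and $p$ are averages over these choices, so by the triangle inequality it suffices to prove the lemma with the choices fixed.

The run is now determined by the $q$ coin tosses. It is described by a tree of depth $q$ with at most $2^q$ leaves, and this tree does not depend on $(u,v)$. Each internal node has its own query $(k,A)$ and function $h$, a tails edge, and, if $x\in A$, a heads edge. Each leaf accepts or rejects. A leaf $\ell$ is reached with probability $F_\ell(u)\,G_\ell(v)$, where $F_\ell$ collects the queries to $D_1$ on the path to $\ell$ and $G_\ell$ collects those to $D_2$. Each of $F_\ell$ and $G_\ell$ is a (possibly empty) product of at most $q$ factors of the form $h$ or $1-h$.

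Write $\Delta_jH=H(\rho^{j+1})-H(\rho^j)$ for a function $H$. In $\E_{\mu_0}[f]-\E_{\mu_1}[f]$ the pair $(1,1)$ cancels, and for each leaf the four terms of scale $j$ factor as a product of two differences:
\begin{equation}\label{eq:factor}
\E_{\mu_0}[f]-\E_{\mu_1}[f]=\frac1\tau\sum_{\ell\text{ accepting}}\ \sum_{j=1}^{\tau}\frac{\Delta_jF_\ell\cdot\Delta_jG_\ell}{\rho^j}.
\end{equation}

\paragraph{The contribution of a leaf.} One of the two differences will cancel the denominator, and the other will telescope.

\begin{claim}\label{clm:leaf}
For every leaf $\ell$:
\begin{enumerate}
\item[(a)] at least one $H\in\{F_\ell,G_\ell\}$ satisfies $|\Delta_jH|\le qp\,\rho^{j+1}$ for all $j\in[\tau]$;
\item[(b)] each $H\in\{F_\ell,G_\ell\}$ satisfies $\sum_{j=1}^\tau|\Delta_jH|\le q$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The element $x$ is unseen exactly when the run follows the all-tails path. Thus $1-p=\prod(1-h(1))$, where the product is over the internal nodes of that path. Every such node therefore has $h(1)\le p$, and by~\eqref{eq:h} it has $h(z)\le pz$ for all $z\ge1$.

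If $\ell$ is the end of the all-tails path, then $F_\ell$ is a product of at most $q$ factors $1-h$ from these nodes, so $1-qpz\le F_\ell(z)\le1$; take $H=F_\ell$. Otherwise the path to $\ell$ takes its first heads edge at one of these nodes. Take $H$ to be the product that contains the corresponding factor $h$, so that $0\le H(z)\le pz$. In both cases $H(\rho^j)$ and $H(\rho^{j+1})$ lie in a common interval of length at most $qp\,\rho^{j+1}$.

(b) For numbers in $[0,1]$ we have $|\prod_ia_i-\prod_ib_i|\le\sum_i|a_i-b_i|$. So $|\Delta_jH|\le\sum_g|\Delta_jg|$, where $g$ ranges over the at most $q$ factors of $H$. Each $g$ is monotone with values in $[0,1]$, and hence $\sum_j|\Delta_jg|=|g(\rho^{\tau+1})-g(\rho)|\le1$.
\end{proof}

Apply (a) to one of $F_\ell,G_\ell$ and (b) to the other. Each inner sum in~\eqref{eq:factor} is then at most $\rho qp\cdot q$ in absolute value. There are at most $2^q$ leaves, so $|\E_{\mu_0}[f]-\E_{\mu_1}[f]|\le\rho q^22^qp/\tau=\eta p$. This proves Lemma~\ref{lem:one}, and with it Theorem~\ref{thm:main}.\qed

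\section{Conclusion}\label{sec:conclusion}

We have shown that $\Omega(\log\log n)$ conditional samples are needed to test equivalence, which is the right order for every fixed $\epsilon\in(0,1)$. The proof rests on one feature of the oracle: the weight of an element affects each answer only through a coin whose bias satisfies~\eqref{eq:h}.

Our bound does not grow as $\epsilon$ tends to $0$, whereas the tester of AFL multiplies $\log\log n$ by roughly $1/\epsilon$. We leave the following question.

\begin{center}
\textbf{Does equivalence testing require $\Omega(\epsilon^{-1}\log\log n)$ $\COND$ queries?}
\end{center}

\end{document}
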